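\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={160mm,248mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{situation}[equation]{Situation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Hodge and Frobenius colevels by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

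\begin{document}

\setcounter{tocdepth}{1}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the lower bounds of Wan and Zhang for the
Hodge and Frobenius colevels of varieties with equations of bounded
degrees.  One induction on the dimension of the ambient space treats
affine and projective varieties together, before and beyond the middle
dimension.  The proof starts from the cohomological Ax--Katz bound, and
uses Artin vanishing on the complement of a general hyperplane.

\medskip\noindent
2020 \textit{Mathematics Subject Classification.}
Primary: 14F20; Secondary: 14G15, 32S35.
\end{abstract}

\tableofcontents

\section{Background and motivation}

The subject of this note is a theorem of Wan and Zhang~\cite{wz23},
which refines the Ax--Katz bound separately in each cohomological
degree.  It has three parts, recalled below as
Theorems~\ref{theorem:beyond}, \ref{theorem:before} and
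\ref{theorem:projective}.  We deduce all three, for both Betti and
\(\ell\)-adic cohomology, from one statement
(Theorem~\ref{theorem:main}), whose proof takes less than a page.

This section fixes the terminology, reviews earlier work, and explains
which step of the argument is new.

\subsection{Two notions of colevel}

The base field \(k\) is either \(\bC\) or an algebraic closure of
\(\bF_p\).  Cohomology has coefficients in \(\Lambda=\bQ\) in the first
case, and in \(\Lambda=\bQ_\ell\), \(\ell\neq p\), in the second.

\begin{definition}
A mixed Hodge structure \(H\) has \emph{colevel \(\geq m\)} if
\(F^mH_{\bC}=H_{\bC}\).  A finite-dimensional \(\bQ_\ell\)-vector space
on which the geometric Frobenius of \(\bF_q\) acts has \emph{colevel
\(\geq m\)} if \(\alpha/q^m\) is an algebraic integer for each
eigenvalue \(\alpha\).  The latter condition is unchanged by a finite
extension of \(\bF_q\).
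\end{definition}

Two formal rules will be used throughout.  If \(H'\to H\to H''\) is
exact and both ends have colevel \(\geq m\), then so does \(H\).  If
\(H\) has colevel \(\geq m\), then its Tate twist \(H(-1)\) has colevel
\(\geq m+1\).

\subsection{The Ax--Katz bound for cohomology}

The following notation covers affine and projective varieties at once.

\begin{situation}\label{situation}
Let \(N\geq0\), and let \(P\) be \(\bA^N\) or \(\bP^N\).  Let \(M\) be
the number of coordinates on \(P\), so that \(M=N\) or \(M=N+1\)
respectively.  Let \(r\geq 1\) and \(d_1\geq\cdots\geq d_r\geq1\) be
integers, and let \(f_1,\ldots,f_r\) be polynomials in the coordinates
with \(\deg f_s\leq d_s\).  If \(P=\bP^N\), each \(f_s\) is required to
be zero or homogeneous of positive degree.  Put
\[
X=\{f_1=\cdots=f_r=0\}\subset P,\qquad U=P\setminus X.
\]
\end{situation}

For \(j\geq0\), set
\[
\mu_j(M;d_1,\ldots,d_r)=j+\max\left\{0,\left\lceil
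\frac{M-j-(d_1+\cdots+d_r)}{d_1}\right\rceil\right\}.
\]
Like Wan and Zhang, we take the following bound as known.  It is the
same in all cohomological degrees.

\begin{theorem}[Esnault--Nori--Srinivas, Esnault--Katz]
\label{theorem:input}
In Situation~\ref{situation}, every group \(\rH^i_c(U)\) has colevel
\(\geq\mu_0(M;d_1,\ldots,d_r)\).%
\footnote{For Frobenius colevel see \cite[Theorems~2.2 and
4.1(1)]{ek}.  For Hodge colevel see \cite{ens} in the projective case
and \cite[\S5.3]{ek} in the affine case.  These sources use exact,
positive degrees.  This makes no difference: lowering a degree or
discarding a zero equation cannot decrease the bound, and the
degenerate cases \(U=\varnothing\), \(U=\bA^N\) and \(N=0\) are
immediate.}
\end{theorem}

\subsection{A brief history of the refinements}

The number \(\mu_0\) comes from the theorem of Ax and
Katz~\cite{ax,katz} on counting points over finite fields.
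Wan~\cite{wan} found that, for a complete intersection, the polar part
of the suitably normalized zeta function obeys the stronger bound
\(\mu_1\).  Esnault and Katz~\cite{ek} obtained the bounds \(\mu_j\) in
degrees above the ambient dimension.  For projective \(X\), Esnault and
Wan~\cite{ew} showed that these bounds already begin at the middle
dimension of \(X\), and they asked whether the same is true for affine
\(X\).  This was confirmed independently by Rai and
Shuddhodan~\cite{rs} and by Wan and Zhang~\cite{wz23}.

Wan and Zhang went further.  Their bounds \(\nu_j^{(e)}\), first found
for rigid cohomology by Dwork's method~\cite{wz22}, can exceed
\(\mu_j\) when \(X\) is not a complete intersection, and they also
apply before the middle dimension.

The proof in \cite{wz23} starts with a Gysin lemma, derived from the
perverse weak Lefschetz theorem.  It places \(X\) in a complete
intersection of the same dimension, and estimates the subvarieties cut
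out there by products of the remaining equations.  This requires a
strengthening of Theorem~\ref{theorem:input} due to del~Angel and
Esnault--Katz.  Two inductions through a Mayer--Vietoris spectral
sequence then give the two affine theorems.  A third induction, using
the affine cone and a factorization of the Chern class map, gives the
projective theorem.

\subsection{A shorter route}

Our main observation is that the auxiliary variety should be adapted to
the \emph{cohomological degree}, rather than to the dimension of \(X\).
To study \(\rH^{N-e+1}_c(U)\), we keep only \(e\) general combinations
of the equations.  Their zero locus \(V\) need not be a complete
intersection, but \(V\setminus X\) has dimension at most \(N-e\).  Once
a general hyperplane is removed, Artin vanishing shows that
\(V\setminus X\) contributes nothing in degree \(N-e+1\).  What remains
involves either \(e\) equations, and is bounded by
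Theorem~\ref{theorem:input}, or one variable fewer, and is bounded by
induction.

This step replaces the products of equations, the strengthened form of
Theorem~\ref{theorem:input}, and the spectral sequence.  It reads the
same in \(\bA^N\) and in \(\bP^N\), so the cone is not needed either.

The remaining ingredients are known, and we include their short proofs.
The Gysin sequence of Section~\ref{sec:gysin} was used in this subject
by Esnault~\cite{esnault}.  The step beyond the middle dimension is the
projective argument of Esnault and Wan~\cite[\S2.1]{ew}; we only note
that it applies to \(\bA^N\subset\bP^N\) as well.  The choice of \(V\)
in Section~\ref{sec:kronecker} goes back to Kronecker.

\section{The refined colevel bounds}

We begin with the numbers introduced by Wan and Zhang.

\begin{definition}
Fix integers \(d_1\geq\cdots\geq d_r\geq1\).  For integers
\(e,j,M\geq0\), put
\[
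D(e)=\sum_{s=1}^{\min\{e,r\}}d_s+\#\{s: e<s\leq r,\ d_s=d_1\},
\]
\[
\nu_j^{(e)}(M)=\nu_j^{(e)}(M;d_1,\ldots,d_r)
=j+\max\left\{0,\left\lceil\frac{M-j-D(e)}{d_1}\right\rceil\right\}.
\]
In the notation of \cite{wz23}, \(D(e)\) is the sum
\(\sum_s d_s^{\ast}(e)\).
\end{definition}

The next three statements are \cite[Theorems~2.2, 2.3 and 2.5]{wz23}.
In all of them \(N\geq1\) and \(n\geq0\).  The first concerns the middle
dimension and beyond.

\begin{theorem}[Wan--Zhang]\label{theorem:beyond}
Suppose that \(r\) polynomials, of degrees at most \(d_1,\ldots,d_r\)
respectively, have a zero locus \(X\subset\bA^N\) of dimension \(n\).
For \(0\leq j\leq n\), both \(\rH_c^{n+j}(X)\) and
\(\rH_c^{n+j+1}(\bA^N\setminus X)\) have colevel
\(\geq\nu_j^{(N-n)}(N)\).
\end{theorem}

The second concerns the degrees up to the middle dimension.

\begin{theorem}[Wan--Zhang]\label{theorem:before}
Keep the hypotheses of Theorem~\ref{theorem:beyond}.  For
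\(0\leq m\leq r-(N-n)\), both \(\rH_c^{N-r+m}(X)\) and
\(\rH_c^{N-r+m+1}(\bA^N\setminus X)\) have colevel
\(\geq\nu_0^{(r-m)}(N)\).
\end{theorem}

In the third, \(\rH^i(Y)_{\mathrm{prim}}\) denotes the cokernel of
\(\rH^i(\bP^N)\to\rH^i(Y)\).

\begin{theorem}[Wan--Zhang]\label{theorem:projective}
Suppose that \(r\) forms, of degrees at most \(d_1,\ldots,d_r\)
respectively, have a zero locus \(Y\subset\bP^N\) of dimension \(n\).
\begin{itemize}
\item For \(0\leq j\leq n\), both \(\rH^{n+j}(Y)_{\mathrm{prim}}\) and
\(\rH_c^{n+j+1}(\bP^N\setminus Y)\) have colevel
\(\geq\nu_j^{(N-n)}(N+1)\).
\item For \(0\leq m\leq r-(N-n)\), both
\(\rH^{N-r+m}(Y)_{\mathrm{prim}}\) and
\(\rH_c^{N-r+m+1}(\bP^N\setminus Y)\) have colevel
\(\geq\nu_0^{(r-m)}(N+1)\).
\end{itemize}
\end{theorem}

All the arithmetic needed for the induction is collected in one lemma.

\begin{lemma}\label{lemma:nu}
Let \(M\geq1\).
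\begin{enumerate}
\item\label{nu-1} If \(j\geq1\), then
\(\nu_j^{(e)}(M)=1+\nu_{j-1}^{(e)}(M-1)\).
\item\label{nu-2} If \(e\geq r\), then
\(\nu_0^{(e)}(M)=\mu_0(M;d_1,\ldots,d_r)\).
\item\label{nu-3} If \(1\leq e<r\), then each of the numbers
\[
1+\nu_0^{(e+1)}(M-1),\qquad \mu_0(M;d_1,\ldots,d_e),\qquad
1+\mu_0(M-1;d_1,\ldots,d_e)
\]
is at least \(\nu_0^{(e)}(M)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Items (\ref{nu-1}) and (\ref{nu-2}) are read off from the definitions.
For (\ref{nu-3}), put \(\phi(x)=\max\{0,\lceil x/d_1\rceil\}\), so that
\(\nu_0^{(e)}(M)=\phi(M-D(e))\).  The function \(\phi\) is
nondecreasing, and \(1+\phi(y)\geq\phi(x)\) whenever \(y\geq x-d_1\).

The difference \(D(e+1)-D(e)\) equals \(d_1-1\) if \(d_{e+1}=d_1\), and
equals \(d_{e+1}\leq d_1-1\) otherwise.  Hence
\(M-1-D(e+1)\geq M-D(e)-d_1\), which settles the first number.  The
other two are settled by \(d_1+\cdots+d_e\leq D(e)\) and \(d_1\geq1\).
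\end{proof}

\subsection*{Conventions}

The empty set has dimension \(-\infty\).  We regard \(\bA^N\) as the
complement of a hyperplane \(H_\infty\subset\bP^N\).  A \emph{general}
hyperplane is one in a suitable dense open subset of the dual
projective space.

Every map of cohomology groups below is built from the six operations.
In characteristic \(p\), the finitely many varieties in an argument
descend to a common finite field, and the maps commute with its
Frobenius.  Over \(\bC\) we perform the operations on mixed Hodge
modules~\cite[\S4]{saito}, as in \cite{wz23}.  The maps are then
morphisms of mixed Hodge structures, and the structures on compactly
supported cohomology are Deligne's~\cite{saito2}.

\section{Artin vanishing, generic base change, and a Gysin sequence}
\label{sec:gysin}

We need two standard theorems: \cite[Expos\'e~XIV, 3.2]{sga4} and
\cite[Finitude, 1.9 and 2.9]{sga45}.%
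\footnote{Both are stated there for torsion coefficients.  We apply
them only to constant sheaves extended by zero.  For these, the
\(\ell\)-adic statements follow by reduction modulo \(\ell\), and the
Betti statements by the comparison theorem.}

\begin{theorem}[Artin]\label{theorem:artin}
A constructible sheaf on an affine variety of dimension \(a\) has no
cohomology in degrees \(>a\).
\end{theorem}

\begin{theorem}[Deligne]\label{theorem:base-change}
Let \(h\) be a morphism between separated schemes of finite type over a
\(k\)-variety \(\mathcal M\), and let \(\mathcal F\) be a constructible
sheaf on the target of \(h\).  Over some dense open subset of
\(\mathcal M\), the formation of \(Rh^!\mathcal F\) commutes with
passage to the fibers.
\end{theorem}

Let \(N\geq1\).  For a locally closed subset \(S\subset\bP^N\), let
\(\Lambda_S\) be the constant sheaf on \(S\) extended by zero to
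\(\bP^N\), so that \(\rH^i(\bP^N;\Lambda_S)=\rH^i_c(S)\).  Given a
hyperplane \(B\neq H_\infty\), put
\[
\rT^i(S)=\rH^i(\bP^N\setminus B;\Lambda_S).
\]
If \(S'\) is open in \(S\), the short exact sequence
\(0\to\Lambda_{S'}\to\Lambda_S\to\Lambda_{S\setminus S'}\to0\) yields
an exact sequence
\begin{equation}\label{eq:excision}
\rT^{i-1}(S\setminus S')\to\rT^i(S')\to\rT^i(S)\to\rT^i(S\setminus S').
\end{equation}

\begin{lemma}\label{lemma:vanishing}
We have \(\rT^i(S)=0\) for \(i>\dim S\).  Moreover
\(\rT^i(\bP^N)=\rT^i(\bA^N)=0\) for \(i\geq2\).
\end{lemma}

\begin{proof}
The first claim is Theorem~\ref{theorem:artin} on the affine variety
\(\overline S\setminus B\).  Since \(\bP^N\setminus B\) and
\(H_\infty\setminus B\) are affine spaces, \(\rT^i(\bP^N)\) and
\(\rT^i(H_\infty)\) vanish for \(i\geq1\).  Now apply
\eqref{eq:excision} to \(\bA^N\subset\bP^N\).
\end{proof}

The next lemma rests on purity for a general hyperplane, and its proof
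is the usual one; compare \cite[Theorem~2.1]{esnault} and
\cite[Lemma~3.2]{wz23}.

\begin{lemma}\label{lemma:gysin}
Fix \(S\).  For a general hyperplane \(B\) and every \(i\), there is an
exact sequence
\[
\rH_c^{i-2}(S\cap B)(-1)\to\rH^i_c(S)\to\rT^i(S)\to
\rH_c^{i-1}(S\cap B)(-1).
\]
\end{lemma}

\begin{proof}
Let \(\mathcal M\) be the dual projective space,
\(h\colon\mathcal B\hookrightarrow\bP^N\times\mathcal M\) the universal
hyperplane, and \(\pi\colon\bP^N\times\mathcal M\to\bP^N\) the
projection.  The maps \(\pi\) and \(\pi h\) are smooth, of relative
dimensions \(N\) and \(N-1\).  A smooth map \(u\) of relative dimension
\(a\) satisfies \(Ru^!\simeq u^{\ast}(a)[2a]\)
\cite[Expos\'e~XVIII, 3.2.5]{sga4}.  Therefore
\[
Rh^!\pi^{\ast}\Lambda_S\simeq R(\pi h)^!\Lambda_S(-N)[-2N]
\simeq h^{\ast}\pi^{\ast}\Lambda_S(-1)[-2].
\]
Restrict to the fiber over a general point \([B]\in\mathcal M\).  By
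Theorem~\ref{theorem:base-change} we obtain
\(R\iota^!\Lambda_S\simeq\iota^{\ast}\Lambda_S(-1)[-2]\), where
\(\iota\colon B\hookrightarrow\bP^N\).  Thus
\(\rH^i_B(\bP^N;\Lambda_S)\simeq\rH^{i-2}_c(S\cap B)(-1)\) for all
\(i\), and the asserted sequence is the long exact sequence of
cohomology with supports in \(B\).
\end{proof}

\section{The method of Kronecker}
\label{sec:kronecker}

Cutting down the excess of a zero locus by general combinations of the
equations is a classical device~\cite{kronecker}.  For affine \(X\) and
\(e=N-\dim X\), the lemma below is essentially \cite[Lemma~5.1]{wz22}.
We shall use it for larger \(e\) as well.

\begin{lemma}\label{lemma:kronecker}
In Situation~\ref{situation}, let \(1\leq e\leq r\).  There are
polynomials \(g_1,\ldots,g_e\), satisfying the conditions of
Situation~\ref{situation} for the degrees \(d_1,\ldots,d_e\), whose
zero locus \(V\subset P\) contains \(X\) and satisfies
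\(\dim(V\setminus X)\leq N-e\).
\end{lemma}

\begin{proof}
Sort the \(f_s\) by nonincreasing degree, with zero polynomials last.
The inequality \(\deg f_s\leq d_s\) survives, because at most \(s-1\)
of the polynomials have degree \(>d_s\).  We construct
\(g_1,\ldots,g_e\) in turn, so that for each \(t\)
\[
X=\{g_1=\cdots=g_t=f_{t+1}=\cdots=f_r=0\},
\]
and \(W_t=\{g_1=\cdots=g_t=0\}\setminus X\) has dimension \(\leq N-t\).
Both conditions hold for \(t=0\).

Suppose they hold for \(t-1\).  If \(W_{t-1}\) is empty, take
\(g_t=f_t\).  Otherwise pick a closed point on each irreducible
component of \(W_{t-1}\).  At each of these points, one of
\(f_t,\ldots,f_r\) is nonzero.  Let \(\lambda=1\) if \(P=\bA^N\), and
let \(\lambda\) be a linear form vanishing at none of the points if
\(P=\bP^N\).  Set
\[
g_t=f_t+\sum_{s>t,\ f_s\neq0}c_s\,\lambda^{\deg f_t-\deg f_s}f_s,
\qquad c_s\in k.
\]
Replacing \(f_t\) by \(g_t\) preserves the common zero locus, the
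degree bound, and homogeneity in the projective case.  The value of
\(g_t\) at each chosen point is a nonzero polynomial in the \(c_s\).
As \(k\) is infinite, we can make all these values nonzero.  Then
\(g_t\) vanishes identically on no component of \(W_{t-1}\), so
\(\dim W_t\leq N-t\).
\end{proof}

\section{Proofs of main theorems}

The three theorems will follow from this statement.

\begin{theorem}\label{theorem:main}
In Situation~\ref{situation}, let \(e\geq1\) and \(j\geq0\).  If
\(j\geq1\), assume that \(\dim X\leq N-e\) and \(j\leq N-e\).  Then
\(\rH_c^{N-e+j+1}(U)\) has colevel \(\geq\nu_j^{(e)}(M)\).
\end{theorem}

\begin{proof}
We use induction on \(N\), for all \(e\) and \(j\) simultaneously.  If
\(N=0\), then \(j=0\) and \(M\leq1\leq D(e)\).  So the bound is \(0\),
and it holds because \(U\) is a point or empty.

Let \(N\geq1\), and put \(i=N-e+j+1\).  For a general hyperplane \(B\),
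Lemma~\ref{lemma:gysin} gives an exact sequence
\begin{equation}\label{eq:main}
\rH_c^{i-2}(U\cap B)(-1)\to\rH^i_c(U)\to\rT^i(U).
\end{equation}
It suffices to bound the two ends.  Restricting the equations to
\(P\cap B\) puts \(U\cap B\) in Situation~\ref{situation}, with the
same \(d_s\) and with \((N-1,M-1)\) in place of \((N,M)\).

\medskip
\textbf{\textit{Case I.}} \(j\geq1\).

A general \(B\) contains no component of \(X\), so
\(\dim(X\cap B)\leq(N-1)-e\).  Also \(j-1\leq(N-1)-e\), and
\(i-2=(N-1)-e+(j-1)+1\).  By the inductive hypothesis for \((e,j-1)\)
and Lemma~\ref{lemma:nu}(\ref{nu-1}), the left end of \eqref{eq:main}
has colevel at least
\[
1+\nu_{j-1}^{(e)}(M-1)=\nu_j^{(e)}(M).
\]
The right end is zero.  Indeed, \eqref{eq:excision} places it between
\(\rT^{i-1}(X)\) and \(\rT^i(P)\), and these vanish by
Lemma~\ref{lemma:vanishing}, since \(i-1>\dim X\) and \(i\geq2\).

\medskip
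\textbf{\textit{Case II.}} \(j=0\).

If \(e\geq r\), the claim is Theorem~\ref{theorem:input}, by
Lemma~\ref{lemma:nu}(\ref{nu-2}).  Assume \(e<r\).  Take \(V\) as in
Lemma~\ref{lemma:kronecker}, put \(U'=P\setminus V\), and choose \(B\)
general for both \(U\) and \(U'\).

We have \(i-2=(N-1)-(e+1)+1\).  By the inductive hypothesis for
\((e+1,0)\), the left end of \eqref{eq:main} has colevel at least
\begin{equation}\label{eq:left}
1+\nu_0^{(e+1)}(M-1).
\end{equation}

For the right end, note that \(U\setminus U'=V\setminus X\) has
dimension \(\leq N-e<i\).  Hence \(\rT^i(U\setminus U')=0\) by
Lemma~\ref{lemma:vanishing}, and \eqref{eq:excision} shows that
\(\rT^i(U)\) is a quotient of \(\rT^i(U')\).  By
Lemma~\ref{lemma:gysin}, the sequence
\begin{equation}\label{eq:aux}
\rH^i_c(U')\to\rT^i(U')\to\rH_c^{i-1}(U'\cap B)(-1)
\end{equation}
is exact.  Theorem~\ref{theorem:input}, applied to the \(e\) equations
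of \(V\) and to their restrictions to \(P\cap B\), shows that its two
ends have colevels at least
\begin{equation}\label{eq:right}
\mu_0(M;d_1,\ldots,d_e)\quad\text{and}\quad
1+\mu_0(M-1;d_1,\ldots,d_e).
\end{equation}
By Lemma~\ref{lemma:nu}(\ref{nu-3}), the three numbers in
\eqref{eq:left} and \eqref{eq:right} are all \(\geq\nu_0^{(e)}(M)\).
So both ends of \eqref{eq:main} have the required colevel.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem:beyond},
\ref{theorem:before} and \ref{theorem:projective}]
Write \(X\) for \(Y\) in the projective case.  Since \(X\) is nonempty,
no equation is a nonzero constant, and we are in
Situation~\ref{situation}.  If \(n=N\), then \(X=P\).  The only nonzero
group in the statements is then \(\rH_c^{2N}(\bA^N)=\Lambda(-N)\), and
the bound asserted for it is \(\nu_N^{(0)}(N)=N\).

Assume \(n<N\).  The bounds for \(U\) are the following two instances
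of Theorem~\ref{theorem:main}:
\[
e=N-n,\quad 0\leq j\leq n;\qquad\text{and}\qquad
e=r-m\geq N-n,\quad j=0.
\]
To pass to \(X\), use the injection
\[
\operatorname{Coker}\bigl(\rH_c^{a}(P)\to\rH_c^{a}(X)\bigr)
\hookrightarrow\rH_c^{a+1}(U)
\]
given by excision.  If \(P=\bP^N\), its source is
\(\rH^a(X)_{\mathrm{prim}}\).  If \(P=\bA^N\), its source is
\(\rH^a_c(X)\), because the degrees in question satisfy
\(a\leq2n<2N\).
\end{proof}

\section{An example and a remark}

A small case shows where the gain over Theorem~\ref{theorem:input}
comes from.

\begin{example}
Let \(X\subset\bA^8\) be cut out by three quadrics.
Theorem~\ref{theorem:input} gives colevel \(\geq\mu_0(8;2,2,2)=1\) for
\(\rH^6_c(X)\simeq\rH^7_c(U)\).  Case~II, with \(e=2\), controls this
group by
\[
\rH^5_c(U\cap B)(-1),\qquad \rH^7_c(U'),\qquad \rH^6_c(U'\cap B)(-1).
\]
Their colevels are at least \(1+\mu_0(7;2,2,2)=2\), \(\mu_0(8;2,2)=2\)
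and \(1+\mu_0(7;2,2)=3\).  So \(\rH^6_c(X)\) has colevel
\(\geq2=\nu_0^{(2)}(8)\).
\end{example}

\begin{remark}
In characteristic \(p\), the same sequences derive
Theorem~\ref{theorem:input} from the classical Ax--Katz theorem.  The
latter says that the reciprocal zeros and poles of the zeta function of
\(U\) over \(\bF_q\) are divisible by \(q^\mu\), where
\(\mu=\mu_0(M;d_1,\ldots,d_r)\); see \cite[\S1]{ek}.

Use induction on \(N+r\), the case \(N=0\) being trivial.  First let
\(i=N-e+1\) with \(e<r\).  The left end of \eqref{eq:main} has colevel
\(\geq\mu\) by induction.  The right end is zero if \(e\leq0\), by
Lemma~\ref{lemma:vanishing}.  If \(e\geq1\), it is a quotient of the
middle term of \eqref{eq:aux}, whose ends have colevel \(\geq\mu\) by
induction.  This settles all \(i>N-r+1\).

Next, \(U\) is smooth of dimension \(N\) and is covered by \(r\) affine
open sets.  So \(\rH^a(U)=0\) for \(a\geq N+r\), and by duality
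\(\rH^i_c(U)=0\) for \(i<N-r+1\).  An eigenvalue on the one remaining
group that was not divisible by \(q^\mu\) could therefore not cancel in
the zeta function, contrary to the Ax--Katz theorem.  This last step is
the one used in \cite[\S3]{ek}, where it is credited to Wan.
\end{remark}

\end{document}
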